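# Power series by finite averages: a short proof that Mackey-complete spaces model differential linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerjean and Tasson showed that Mackey-complete spaces and power series form a quantitative model of intuitionistic differential linear logic. We give a short, self-contained proof. It rests on one criterion: a bounded map is a power series exactly when its values obey the finite linear inequalities obeyed by scalar polynomials. The criterion is proved by averaging over roots of unity. The proof uses no holomorphic functions, no integration, no Baire category argument and no rearrangement of multiple series.

## 1. The theorem and what is new

### Definitions

All spaces are complex, Hausdorff and locally convex. A map, linear or not, is *bounded* if it sends bounded sets to bounded sets. A net $(x_\alpha)$ is *Mackey–Cauchy* if $x_\alpha-x_\beta\in\lambda_{\alpha\beta}C$ for some bounded set $C$ and scalars $\lambda_{\alpha\beta}\to0$. A space is *Mackey-complete* if all such nets converge.

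The letters $E,F,G$ denote Mackey-complete spaces. **Lin** is the category of these spaces and bounded linear maps, which we call *morphisms*. We write $\cong$ for isomorphism in **Lin**.

The letter $b$ denotes a nonempty balanced bounded set. Every bounded set lies in such a set. The letter $q$ denotes a continuous seminorm. The space $B(X,F)$ of bounded maps $X\to F$ carries the seminorms
$$\|f\|_{b,q}=\sup_{x\in b}q(f(x)).$$
We omit $q$ when $F=\mathbb C$. The linear maps form a subspace $L(X,F)$, and $X^\times=L(X,\mathbb C)$.

An *$n$-monomial* is a map $x\mapsto T(x,\dots,x)$ with $T$ bounded and $n$-linear. A *polynomial* is a finite sum of monomials. A *power series* is a map $f=\sum_{n\ge0}f_n$, where $f_n$ is an $n$-monomial and the sum converges uniformly on bounded sets. A uniform limit of bounded maps is bounded, so the power series form a subspace $S(E,F)$ of $B(E,F)$.

Let $\delta_x\in S(E,\mathbb C)^\times$ be evaluation at $x$. Let $D(E)$ be the span of the $\delta_x$, with the subspace topology. Define $!E$ to be the Mackey completion of $D(E)$, which is recalled in §2. These are the definitions of [KT].

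**Theorem 1 (Kerjean–Tasson).**

1. **Lin** is symmetric monoidal closed and has finite biproducts.
2. $S(E,F)$ is Mackey-complete, power series compose, and $S(E\times F,G)\cong S(E,S(F,G))$. Mackey-complete spaces and power series form a cartesian closed category **Quant**.
3. The map $\delta:E\to{!E}$ is a power series, and $u\mapsto u\circ\delta$ is an isomorphism $L(!E,F)\cong S(E,F)$. We write $f\mapsto\hat f$ for its inverse.
4. The construction $!$ is a comonad that makes **Lin** a model of intuitionistic linear logic (a Seely category). Its co-Kleisli category is **Quant**.
5. With this comonad, **Lin** is a differential category. Its codereliction is $\eta(v)=\lim_{t\to0}(\delta_{tv}-\delta_0)/t$, and its derivative is the usual directional derivative.
6. The model is quantitative. For the convolution product $*$ on $!E$, and uniformly for $x$ in bounded sets,
$$\delta_x=\sum_{n\ge0}\frac{\eta(x)^{*n}}{n!}.$$
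Moreover $\hat f(\eta(x)^{*n})=n!\,f_n(x)$ for every power series $f$.

### Previous work

Part 1 is classical [FK, KM]. Blute, Ehrhard and Tasson [BET], building on [FK], constructed the analogous model for smooth maps. Tasson and Walch [TW] recently unified the proofs of Taylor expansion for web-based models such as Köthe and finiteness spaces. Their objects come with coordinates, unlike those of **Lin**.

The only proof of Theorem 1 that I know is that of [KT], whose arXiv version I use for comparison. Adapting [KM], it proceeds as follows.

- It develops weak and strong holomorphic curves and factors them locally through Banach spaces.
- It shows that power series preserve these curves, and deduces a Cauchy inequality from the integral formula.
- It compares weak, pointwise and uniform convergence, using Baire's theorem and Mackey's theorem on weakly bounded sets.
- It proves completeness, composition and the exponential law by separate arguments, the last two by rearranging multiple series.
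- It refers to [BET] for the differential axioms.

### What is new

The contribution is the proof. The first three steps above are replaced by one elementary criterion, Theorem 2. The criterion mentions only finitely many values of a map at a time, and it does not mention the coefficients of the map. It therefore passes directly to limits, to function spaces and to $\delta$. Parts 2 and 3 then take a few lines each, and the differential axioms follow from one first-order expansion.

Nothing from [KT], [BET] or [KM] is assumed. Besides the ordinary completion of a locally convex space, the only analytic result used is the Hahn–Banach theorem, in the form
$$q(y)=\sup\{|\ell(y)|:\ \ell\text{ linear},\ |\ell|\le q\}.\tag{HB}$$

Several ingredients have a history. Averaging over roots of unity is the classical discrete form of Cauchy's formula; see [TWe]. The criterion has the shape of the Bochner–Schoenberg–Eberlein test for Fourier–Stieltjes transforms [Eb]. Linearization through point evaluations is standard in infinite-dimensional holomorphy [MN, GGM, CZ]. Checking diagrams on Dirac functionals follows [BET], and the Taylor formula has the form used in [Eh].

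## 2. The linear category

This section is classical. We include the proofs to keep the paper self-contained.

**Function spaces.** A Mackey–Cauchy net in $B(X,F)$ is pointwise Mackey–Cauchy, so it has a pointwise limit. The net is Cauchy for each $\|\cdot\|_{b,q}$, so it converges to that limit uniformly on bounded sets. Thus $B(X,F)$ is Mackey-complete, and so is each closed subspace, such as $L(X,F)$. Finite products of Mackey-complete spaces are Mackey-complete, and they are biproducts in **Lin**.

**Mackey completion.** Let $X_{\rm born}$ be $X$ topologized by all seminorms that are bounded on bounded sets. It has the same bounded sets as $X$, and every bounded linear map on $X$ is continuous on $X_{\rm born}$. Let $Y$ be the completion of $X_{\rm born}$. The *Mackey completion* $\tilde X$ is the intersection of all Mackey-complete subspaces of $Y$ containing $X$. It is Mackey-complete, and restriction gives
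$$L(\tilde X,F)\cong L(X,F).\tag{1}$$

To prove (1), extend $u\in L(X,F)$ continuously to a map $\bar u$ from $Y$ to the completion of $F$. A Mackey–Cauchy net in $\bar u^{-1}(F)$ converges in $Y$, and its image converges in $F$. So $\bar u^{-1}(F)$ is Mackey-complete and contains $\tilde X$.

If $U\subset L(X,F)$ is bounded, then $\sup_{u\in U}q\circ u$ is a continuous seminorm on $X_{\rm born}$. Its extension to $Y$ dominates every $q\circ\bar u$. Hence $u\mapsto\bar u|_{\tilde X}$ is bounded.

For uniqueness, let $v\in L(\tilde X,F)$ vanish on $X$. Let $(x_\alpha)$ be a Mackey–Cauchy net in $\ker v$, with limit $x\in\tilde X$, and take its bounded set $C$ closed and balanced in $\tilde X$. For each $r>0$ we eventually have $x-x_\alpha\in rC$, so $v(x)\in r\,v(C)$. Hence $v(x)=0$. Thus $\ker v$ is Mackey-complete and equals $\tilde X$.

**Tensor product.** Topologize the algebraic tensor product of $E$ and $F$ by all seminorms $p$ for which $(x,y)\mapsto p(x\otimes y)$ is a bounded map. This topology is Hausdorff, because products of continuous linear forms separate points. We write $E\otimes F$ for the Mackey completion.

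A set $U$ of linear maps from the algebraic tensor product to $G$ is bounded exactly when the associated bilinear maps form a bounded subset of $B(E\times F,G)$. One direction holds because $(x,y)\mapsto x\otimes y$ is bounded. For the other, $\sup_{u\in U}q\circ u$ is one of the defining seminorms. With (1), this gives
$$L(E\otimes F,G)\cong L(E,L(F,G)).\tag{2}$$

By iteration, morphisms out of any bracketing of $E_1\otimes\dots\otimes E_k$ correspond to bounded $k$-linear maps. So the usual formulas define the associativity, symmetry and unit isomorphisms, with unit $\mathbb C$. They are natural and coherent because they are so on elementary tensors. This proves part 1.

## 3. A criterion for power series

A *formal sum* on $E$ is a finite expression $m=\sum a_i[x_i]$ with $a_i\in\mathbb C$ and $x_i\in E$. It acts on any map $g$ from $E$ to a vector space by $m(g)=\sum a_i\,g(x_i)$. Put
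$$K_b=\{m:\ |m(p)|\le\|p\|_b\text{ for every polynomial }p:E\to\mathbb C\}.$$
This set is balanced and contains $[x]$ for each $x\in b$. By passing to the limit, its defining inequality also holds for every $p\in S(E,\mathbb C)$.

**Theorem 2.** For a map $g:E\to F$, the following are equivalent.

- (a) $g$ is a power series.
- (b) $g$ is bounded, and $q(m(g))\le\|g\|_{b,q}$ for all $b$, all $q$ and all $m\in K_b$.
- (c) For every $b$, the set $K_b(g)=\{m(g):m\in K_b\}$ is bounded in $F$.

The proof uses two observations. Formal sums recognize monomials, and they approximate Taylor coefficients.

### Recognizing monomials

For $h:E\to F$, put
$$Ph(x_1,\dots,x_n)=\frac1{n!}\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\,h\Big(\sum_{i\in I}x_i\Big).$$
If $h(x)=T(x,\dots,x)$ with $T$ $n$-linear, inclusion–exclusion shows that $Ph$ is the symmetrization of $T$. If $h$ is bounded, so is $Ph$. Hence a bounded $h$ is an $n$-monomial exactly when $Ph$ is $n$-linear and $Ph(x,\dots,x)=h(x)$ for all $x$.

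Each instance of these conditions is a linear relation among finitely many values of $h$. So there is a set $Z_n$ of formal sums, independent of $F$, such that
$$\text{a bounded map }h\text{ is an }n\text{-monomial}\iff m(h)=0\text{ for all }m\in Z_n.\tag{3}$$

### Approximating coefficients

For any map $g:E\to F$ and $0\le n<N$, put
$$A_{N,n}\,g(x)=\frac1N\sum_{\omega^N=1}\omega^{-n}g(\omega x).$$
We have $\sum_{n<N}\omega^{-n}=0$ for each $N$th root of unity $\omega\ne1$, and $b$ is balanced. Therefore
$$\sum_{n<N}A_{N,n}\,g=g,\qquad\|A_{N,n}\,g\|_{b,q}\le\|g\|_{b,q}.\tag{4}$$

**Lemma 3.** Let $f=\sum f_n$ be a power series, and put $R_Nf=f-\sum_{k<N}f_k$. For $n<N$,
$$\|f_n\|_{b,q}\le2^{-n}\|f\|_{2b,q},\qquad\|A_{N,n}f-f_n\|_{b,q}\le\|R_Nf\|_{b,q}\le2^{1-N}\|f\|_{2b,q}.$$

*Proof.* For $k<N$, homogeneity shows that $A_{N,n}f_k$ equals $f_n$ if $k=n$ and $0$ otherwise. So $A_{N,n}f-f_n=A_{N,n}R_Nf$, and (4) gives the second inequality.

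Letting $N\to\infty$ and using (4) again gives $\|f_n\|_{b,q}\le\|f\|_{b,q}$. Applied to $2b$, this is the first inequality. Summing the first inequality over all indices from $N$ on gives the third. ∎

### Proof of Theorem 2

(a)⇒(b). If $\ell$ is linear and $|\ell|\le q$, then $\ell\circ g\in S(E,\mathbb C)$. So for $m\in K_b$,
$$|\ell(m(g))|=|m(\ell\circ g)|\le\|\ell\circ g\|_b\le\|g\|_{b,q}.$$
Now apply (HB).

(b)⇒(c) is immediate.

(c)⇒(a). The map $g$ is bounded, since $g(b)\subset K_b(g)$. Write $C_b$ for the balanced bounded set $K_{2b}(g)$. By the definition of $K_{2b}$, for every formal sum $m$ and every $r>0$,
$$|m(p)|\le r\|p\|_{2b}\text{ for all scalar polynomials }p\quad\Longrightarrow\quad m(g)\in rC_b.\tag{5}$$

*The coefficients exist.* Let $x\in b$ and $n<N\le M$. The operation $p\mapsto A_{N,n}\,p(x)-A_{M,n}\,p(x)$ is a formal sum. By Lemma 3, its absolute value is at most $2^{2-N}\|p\|_{2b}$. So (5) gives
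$$A_{N,n}\,g(x)-A_{M,n}\,g(x)\in2^{2-N}C_b.\tag{6}$$
As $F$ is Mackey-complete, the limit $g_n(x)=\lim_MA_{M,n}\,g(x)$ exists for every $x$. By (4), the map $g_n$ is bounded.

*They are monomials.* Let $m=\sum a_i[x_i]$ be a nonzero element of $Z_n$. Put $a=\sum|a_i|$, and choose $b$ containing all the $x_i$. For a scalar polynomial $p$ we have $m(p_n)=0$ by (3), so Lemma 3 gives
$$|m(A_{N,n}\,p)|\le2^{1-N}a\,\|p\|_{2b}.$$
The operation $p\mapsto m(A_{N,n}\,p)$ is again a formal sum, so (5) gives $m(A_{N,n}\,g)\in2^{1-N}a\,C_b$. Letting $N\to\infty$ gives $m(g_n)=0$. By (3), $g_n$ is an $n$-monomial.

*They sum to $g$.* By (4), and by (6) with $M\to\infty$,
$$\Big\|g-\sum_{n<N}g_n\Big\|_{b,q}\le\sum_{n<N}\|A_{N,n}\,g-g_n\|_{b,q}\le N\,2^{2-N}\sup_{y\in C_b}q(y).$$
This tends to $0$ as $N\to\infty$. ∎

## 4. Four consequences

**Proposition 4 (completeness).** $S(E,F)$ is closed in $B(E,F)$, and hence Mackey-complete.

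*Proof.* Both sides of each inequality in (b) are continuous functions of $g\in B(E,F)$. ∎

**Proposition 5 (composition).** If $f\in S(E,F)$ and $g\in S(F,G)$, then $g\circ f\in S(E,G)$.

*Proof.* Since $f$ is bounded, $\sum_{n<N}g_n\circ f\to g\circ f$ in $B(E,G)$. By Proposition 4, we may therefore assume that $g(y)=T(y,\dots,y)$ is an $n$-monomial.

Let $s_N=\sum_{k<N}f_k$. By Lemma 3, the sequences $(s_N)$ and $(2^NR_Nf)$ are bounded in $B(E,F)$. Hence
$$2^N(g\circ f-g\circ s_N)=\sum_{j=1}^nT(\underbrace{s_N,\dots,s_N}_{j-1},\,2^NR_Nf,\,f,\dots,f)$$
is a bounded sequence in $B(E,G)$, and so $g\circ s_N\to g\circ f$. Each $g\circ s_N$ is a polynomial, by multilinearity. Proposition 4 finishes the proof. ∎

Bounded affine maps and bounded bilinear maps are polynomials. A pair of power series is a power series into the product. We use these facts and Proposition 5 freely from now on.

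**Proposition 6 (linearization).** The map $\delta:E\to{!E}$ is a power series, and $u\mapsto u\circ\delta$ is an isomorphism $L(!E,F)\cong S(E,F)$.

*Proof.* For $m\in K_b$ and $h\in S(E,\mathbb C)$, we have $|m(\delta)(h)|=|m(h)|\le\|h\|_b$. So $K_b(\delta)$ is bounded in $D(E)$, and hence in $!E$. By (c), $\delta$ is a power series. Thus $u\mapsto u\circ\delta$ takes values in $S(E,F)$, and it is bounded because $\delta$ is bounded.

For $f\in S(E,F)$, we wish to define $\hat f$ on $D(E)$ by $\hat f(m(\delta))=m(f)$. Let $U\subset S(E,F)$ be bounded and fix $q$. The set
$$H=\{\ell\circ f:\ f\in U,\ \ell\text{ linear},\ |\ell|\le q\}$$
is bounded in $S(E,\mathbb C)$. By (HB), for all $f\in U$ and all formal sums $m$,
$$q(m(f))\le\sup_{h\in H}|m(\delta)(h)|.\tag{7}$$
The right side is a continuous seminorm of $m(\delta)\in D(E)$. So $\hat f$ is well defined and continuous on $D(E)$, and $\{\hat f:f\in U\}$ is bounded in $L(D(E),F)$.

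By (1), we obtain a bounded linear map $S(E,F)\to L(!E,F)$. It is inverse to $u\mapsto u\circ\delta$, because the $\delta_x$ span $D(E)$ and extensions to $!E$ are unique. ∎

**Proposition 7 (exponential law).** Currying is an isomorphism $S(E\times F,G)\cong S(E,S(F,G))$.

*Proof.* Let $f\in S(E\times F,G)$. The partial maps $f(x,\cdot)$ and $f(\cdot,y)$ are power series, being composites of $f$ with affine maps. So $f^\vee(x)=f(x,\cdot)$ defines a map from $E$ to the Mackey-complete space $S(F,G)$. For $m\in K_b$, condition (b) for the maps $f(\cdot,y)$ gives
$$\|m(f^\vee)\|_{b',q}=\sup_{y\in b'}q\big(m(f(\cdot,y))\big)\le\|f\|_{b\times b',q}.$$
By (c), $f^\vee$ is a power series.

Conversely, let $h\in S(E,S(F,G))$. By Proposition 6, $\beta(g,\mu)=\hat g(\mu)$ is a bounded bilinear map $S(F,G)\times{!F}\to G$. So $(x,y)\mapsto h(x)(y)=\beta(h(x),\delta_y)$ is a composite of power series.

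Thus currying is a linear bijection. It matches the defining seminorms, since $\sup_{x\in b}\|f^\vee(x)\|_{b',q}=\|f\|_{b\times b',q}$. ∎

Currying is natural in $E$, and **Quant** has products $E\times F$ and terminal object $\{0\}$. Parts 2 and 3 are proved.

**Remark.** The space $!E$ is also described in [KT] as a subspace of $S(E,\mathbb C)^\times$. The two descriptions agree. A seminorm on $D(E)$ that is bounded on bounded sets has the form $\|u(\cdot)\|$ for a bounded linear map $u$ into a Banach space. By (1) and Proposition 6, $u$ is the restriction of some $\hat f$, so it is continuous by (7). Hence $D(E)_{\rm born}=D(E)$. Since $S(E,\mathbb C)^\times$ is complete, $!E$ is its smallest Mackey-complete subspace containing all the $\delta_x$.

## 5. The model of linear logic

Propositions 6 and 7, together with (2), give
$$S(E\times F,G)\cong L(!E,S(F,G))\cong L(!E,L(!F,G))\cong L(!E\otimes{!F},G).$$
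So a morphism on $!E$, or on $!E\otimes{!F}$, can be defined by giving its value on $\delta_x$, or on $\delta_x\otimes\delta_y$. The value only has to be a power series in $x$, or in $(x,y)$.

We also have the following **Dirac principle**. Two morphisms out of a tensor product are equal if they agree on those elementary tensors whose entries in the factors $!E$ have the form $\delta_x$. This follows from Proposition 6, applied to one factor at a time.

For a morphism $u:E\to F$, define $!u(\delta_x)=\delta_{u(x)}$. Define further
$$\varepsilon(\delta_x)=x,\qquad\rho(\delta_x)=\delta_{\delta_x},\qquad\Delta(\delta_x)=\delta_x\otimes\delta_x,\qquad e(\delta_x)=1,$$
$$\chi(\delta_x\otimes\delta_y)=\delta_{(x,y)},\qquad\nabla(\delta_x\otimes\delta_y)=\delta_{x+y},\qquad\varphi(\delta_x\otimes\delta_y)=\delta_{x\otimes y}.$$
Every right side is a composite of power series, so these are morphisms. By the Dirac principle, $!$ is a functor and all seven families are natural.

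A *Seely category* [Me] is a symmetric monoidal closed category with finite products and a comonad $(!,\rho,\varepsilon)$, subject to two conditions. First, $!$ is a strong symmetric monoidal functor from $\times$ to $\otimes$. Second, its structure map $\chi:{!E}\otimes{!F}\to{!(E\times F)}$ satisfies
$$!\langle!\pi_1,!\pi_2\rangle\circ\rho\circ\chi=\chi\circ(\rho\otimes\rho).\tag{8}$$
We check each requirement by the Dirac principle.

- *Comonad.* Both $\varepsilon\circ\rho$ and $!\varepsilon\circ\rho$ fix $\delta_x$. Both $\rho\circ\rho$ and $!\rho\circ\rho$ send it to $\delta_{\delta_{\delta_x}}$.
- *Invertibility.* The inverse of $\chi$ is $\delta_{(x,y)}\mapsto\delta_x\otimes\delta_y$. The unit map $\mathbb C\to{!\{0\}}$, given by $1\mapsto\delta_0$, has inverse $e$.
- *Coherence.* Both paths of the associativity diagram send $(\delta_x\otimes\delta_y)\otimes\delta_z$ to $\delta_{(x,(y,z))}$. Both paths of the symmetry diagram send $\delta_x\otimes\delta_y$ to $\delta_{(y,x)}$. Both paths of the unit diagrams send $1\otimes\delta_x$, or $\delta_x\otimes1$, to $\delta_x$.
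- *Equation (8).* Both sides send $\delta_x\otimes\delta_y$ to $\delta_{(\delta_x,\delta_y)}$.

The co-Kleisli composite $\hat g\circ{!\hat f}\circ\rho$ sends $\delta_x$ to $g(f(x))$, and the co-Kleisli identity is $\varepsilon=\widehat{\rm id}$. So $f\mapsto\hat f$ identifies **Quant** with the co-Kleisli category. This proves part 4.

Define convolution by $\mu*\mu'=\nabla(\mu\otimes\mu')$. On Dirac functionals, the maps $\Delta,e,\nabla$ and the unit $\delta_0$ are given by the formulas of the group bialgebra of $(E,+)$. By the Dirac principle, they make $!E$ a commutative and cocommutative bialgebra.

The map $\rho$ is a comonoid morphism. Indeed $e\circ\rho=e$, and both $\Delta\circ\rho$ and $(\rho\otimes\rho)\circ\Delta$ send $\delta_x$ to $\delta_{\delta_x}\otimes\delta_{\delta_x}$. Thus $!$ is a *coalgebra modality* in the sense of [BCS].

## 6. Differentiation and Taylor expansion

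Let $t$ range over the complex numbers with $0<|t|\le1$. Write $r(t)=O(t^k)$ if the set of values $t^{-k}r(t)$ is bounded. The coefficients of an expansion $\sum_{j<k}t^jc_j+O(t^k)$ are unique, as one sees by letting $t\to0$. Bounded linear and bilinear maps can be applied to such expansions term by term.

By Proposition 6, $\delta=\sum\kappa_n$ for some $n$-monomials $\kappa_n:E\to{!E}$, where $\kappa_0$ is the constant $\delta_0$. Lemma 3 gives $\sum_n\|\kappa_n\|_{b,q}<\infty$. Hence, uniformly for $y$ in any bounded set,
$$\delta_{ty}=\sum_{n<k}t^n\kappa_n(y)+O(t^k).\tag{9}$$
Define the morphisms
$$\eta=\kappa_1:E\to{!E},\qquad d=\nabla\circ(1\otimes\eta):{!E}\otimes E\to{!E}.$$
By (9), $\eta(v)=\lim_{t\to0}(\delta_{tv}-\delta_0)/t$.

**Lemma 8.** If $c(t)=x+tv+O(t^2)$ in $E$, then
$$\delta_{c(t)}=\delta_x+t\,d(\delta_x\otimes v)+O(t^2).$$

*Proof.* Write $c(t)=x+t\,y(t)$ with $y(t)=v+O(t)$. The values $y(t)$ form a bounded set, so (9) gives
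$$\delta_{t\,y(t)}=\delta_0+t\,\eta(y(t))+O(t^2)=\delta_0+t\,\eta(v)+O(t^2).$$
Now convolve with $\delta_x$. ∎

### The differential axioms

The hom-sets of **Lin** are vector spaces, and composition and $\otimes$ are bilinear. Given this and the coalgebra modality, **Lin** is a *differential category* [BCS, BCLS] once $d$ is natural and satisfies the following five rules. Here $\sigma$ is the symmetry of $\otimes$.

- Constant: $e\circ d=0$.
- Leibniz: $\Delta\circ d=\big((d\otimes1)\circ(1\otimes\sigma)+1\otimes d\big)\circ(\Delta\otimes1)$.
- Linear: $\varepsilon\circ d=e\otimes1$.
- Chain: $\rho\circ d=d\circ(\rho\otimes d)\circ(\Delta\otimes1)$.
- Interchange: $d\circ(d\otimes1)=d\circ(d\otimes1)\circ(1\otimes\sigma)$.

Interchange holds because $*$ is associative and commutative. For the other rules, fix $x,v\in E$ and put $w=d(\delta_x\otimes v)$. By Lemma 8,
$$c(t):=\delta_{x+tv}=\delta_x+tw+O(t^2).$$
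So for every morphism $\Phi$ on $!E$, the vector $\Phi(w)$ is the coefficient of $t$ in $\Phi(c(t))$. This gives the following table. The rows for $\rho$ and $!u$ use Lemma 8 again, in the spaces $!E$ and $F$ respectively.

| $\Phi$ | $\Phi(c(t))$ | $\Phi(w)$ |
|---|---|---|
| $e$ | $1$ | $0$ |
| $\Delta$ | $c(t)\otimes c(t)$ | $w\otimes\delta_x+\delta_x\otimes w$ |
| $\varepsilon$ | $x+tv$ | $v$ |
| $\rho$ | $\delta_{c(t)}$ | $d(\delta_{\delta_x}\otimes w)$ |
| $!u$ | $\delta_{u(x)+t\,u(v)}$ | $d(\delta_{u(x)}\otimes u(v))$ |
| $\hat f$ | $f(x+tv)$ | $\lim_{t\to0}\big(f(x+tv)-f(x)\big)/t$ |

By the Dirac principle, the first four rows are the first four rules, and the fifth is the naturality of $d$. The last row says that the categorical derivative $\hat f\circ d$ is the usual directional derivative.

Taking $x=0$ gives $w=\eta(v)$. So $\eta$ is natural and satisfies
$$e\circ\eta=0,\qquad\Delta(\eta(v))=\eta(v)\otimes\delta_0+\delta_0\otimes\eta(v),\qquad\varepsilon\circ\eta=1.$$
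Together with the chain rule for $d=\nabla\circ(1\otimes\eta)$, these are the axioms of a codereliction in [BCS].

Fiore's form of the axioms [Fi], which [KT] uses, contains two other equations:
$$\rho(\eta(v))=\eta(\eta(v))*\delta_{\delta_0},\qquad\varphi\circ(\eta\otimes1)=\eta\circ(1\otimes\varepsilon).$$
The first is the row for $\rho$ at $x=0$. The second follows by comparing coefficients of $t$ in $\varphi(\delta_{tv}\otimes\delta_y)=\delta_{t(v\otimes y)}$. This proves part 5.

### The Taylor formula

Use (9) to compare coefficients of $t^n$ in $\delta_{2tx}=\delta_{tx}*\delta_{tx}$. This gives
$$2^n\kappa_n(x)=\sum_{i=0}^n\kappa_i(x)*\kappa_{n-i}(x).$$
We claim that $\kappa_n(x)=\eta(x)^{*n}/n!$. This holds for $n=0$ and $n=1$. For $n\ge2$, induction gives
$$(2^n-2)\,\kappa_n(x)=\sum_{0<i<n}\frac{\eta(x)^{*n}}{i!\,(n-i)!}=(2^n-2)\,\frac{\eta(x)^{*n}}{n!},$$
which proves the claim. Thus $\delta=\sum\kappa_n$ is the stated expansion of $\delta_x$.

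Finally, apply $\hat f$ to (9) with $y=x$. It shows that $\hat f(\kappa_n(x))$ is the coefficient of $t^n$ in $f(tx)$. By Lemma 3, that coefficient is also $f_n(x)$. Hence $\hat f(\eta(x)^{*n})=n!\,f_n(x)$. This proves part 6 and completes the proof of Theorem 1. ∎
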